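\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
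\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title[The Gross--Kohnen--Zagier theorem via Hecke correspondences]
{The Gross--Kohnen--Zagier theorem\\ via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F27, 11F37}

\begin{abstract}
We give a short proof that the classes of Heegner divisors on a compact Shimura curve are the coefficients of a modular form of weight $3/2$. Multiplied by the Jacobi theta series, their generating series records the fixed points of Hecke correspondences. These correspondences are \'etale, so the class of the fixed points is determined by the degree and the action on differentials. Both are read off from a quaternary theta series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a set $S$ consisting of $\infty$ and an even number of primes, and a positive integer $N^+$ coprime to these primes. Write $N=N^+\prod_{\ell\in S-\{\infty\}}\ell$. Let $B$ be the rational quaternion algebra with ramification set $S-\{\infty\}$, let $Q$ be its reduced norm, and let $R\subset B$ be an Eichler order of level $N^+$. The group $\Gamma$ of elements of norm $1$ in $R$ acts on the upper half-plane $\sH$, and $\Gamma\backslash\sH$ is the set of complex points of a Shimura curve $X$ over $\Q$.

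Let $V\subset B$ be the kernel of the trace and put $R_0=R\cap V$. An element $v\in V$ of positive norm has a single fixed point $\Delta(v)$ in $\sH$. With $\Gamma$ acting on $V$ by conjugation, the \emph{Heegner divisor} of index $D\geq1$ is
\begin{equation}\label{eq:heegner}
\Delta(D)=\sum_{v\in\Gamma\backslash R_0,\ Q(v)=D}\frac{\Delta(v)}{\#\mathrm{Stab}_{\Gamma/\{\pm1\}}(v)}\in\Div(X(\C))_\Q .
\end{equation}
The cotangent bundle of $\sH$ defines a class $[\cL]\in\Pic(X)_\Q$, the canonical class of the orbifold $\Gamma\backslash\sH$. Our subject is the series
\[
G(q)=-[\cL]+\sum_{D\geq1}[\Delta(D)]q^D\in\Pic(X)_\Q[[q]].
\]
A series with coefficients in an abelian group is said to be a modular form if its image under each homomorphism from that group to $\C$ is one. Since the Picard group of $X$ injects into that of $X_\C$, we may work over $\C$.

The modularity of Heegner divisors was established by Gross, Kohnen and Zagier \cite{GKZ} for modular curves, through a computation of height pairings. Borcherds \cite{B2} obtained it for orthogonal Shimura varieties by producing relations among the divisors with his regularized theta lift. Yuan, Zhang and Zhang \cite{YZZ1} map the curve to a Shimura variety of dimension at least $3$. There the first Betti number vanishes, by a theorem from representation theory, so the cohomological modularity theorem of Kudla and Millson \cite{KM} holds in the Picard group. They then pull back and divide by theta series. Beneish, Darmon, Gehrmann and Roset \cite{BDGR} treat $S\neq\{\infty\}$ with $N$ odd and square-free. They use the Cerednik--Drinfeld theorem, the Jacquet--Langlands and Shimura correspondences, and Hida theory in half-integral weight.

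The purpose of this article is to prove the following theorem without any of these tools. It contains \cite[Theorem 1.1]{BDGR}, and $N$ need not be odd or square-free.

\begin{theorem}\label{thm:main}
If $S\neq\{\infty\}$, then $G(q)$ is modular of weight $3/2$ on $\Gamma_0(4N)$.
\end{theorem}

The proof takes place on a covering $\pi\colon Y\to X$ given by a torsion-free subgroup of $\Gamma$. Let $K$ be the canonical class of $Y$ and $\delta\colon Y\to Y\times Y$ the diagonal. The elements of norm $m$ in the lattice $\Z\oplus R_0\subset B$ define a Hecke correspondence $Z(m)$ on $Y$. The element $t+v$ has norm $t^2+Q(v)$ and has the same fixed points as $v$. This gives the identity in the next statement, where $\theta(q)=\sum_{t\in\Z}q^{t^2}$.

\begin{theorem}\label{thm:formula}
If $S\neq\{\infty\}$, then
\[
\theta(q)\cdot\pi^*G(q)=-K+\sum_{m\geq1}\delta^*[Z(m)]\,q^m ,
\]
and this series is modular of weight $2$ on $\Gamma_0(4N)$.
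\end{theorem}

The first Betti number of $Y\times Y$ is not zero, so a divisor class on this surface is not determined by cohomological data. The key point is that the ambiguity disappears for \emph{\'etale} correspondences, because they send $K$ to a multiple of $K$. Thus $\delta^*[Z(m)]$ is a linear function of the degree of $Z(m)$ and of its action on regular differentials. These two invariants are coefficients of forms of weight $2$, by an integration which comes down to the mean value property of holomorphic functions. Theorem \ref{thm:main} follows on dividing by $\theta$. Beyond textbook facts on curves, quaternion orders and modular forms, the only input is the transformation law of theta series.

\begin{remark}
The main result of \cite{BDGR} is stated more generally, for divisors weighted by Schwartz--Bruhat functions on a quotient of the $p$-adic upper half-plane. That version is also proved here, as part of Theorem \ref{thm:general}. The route to it in \cite{BDGR} is a formula for $p$-adic logarithms of Heegner divisors (Theorem 1.2 there), which we neither use nor reprove.
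\end{remark}

The closest earlier proof is that of \cite{YZZ1}, from which we take the plan of pulling back and dividing by theta series. Zagier \cite{Z} had already used a Hilbert modular surface in a similar way. The identity in Theorem \ref{thm:formula} lifts the Kronecker--Hurwitz class number relation and is a case of \cite[Proposition 3.1]{YZZ1}. Restrictions of Hecke correspondences to the diagonal are studied as Chow--Heegner points in \cite{DRS,DL}, and Kerr, Li, Qiu and Yang \cite{KLQY} show that they yield all Heegner divisors on certain modular curves. The compatibility of Hecke correspondences with the canonical class is familiar from \cite[Chapter 3]{YZZ2} and \cite{QZ}. The modularity of their degrees and of their action on differentials goes back to Eichler \cite{E} and Shimizu \cite{Shz}, and our proof of it is a direct form of their theta series arguments. What appears to be new is that these ingredients suffice, so that $Y\times Y$ can replace the auxiliary variety of \cite{YZZ1}. Each of them is proved below.

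Section \ref{sec:heegner} introduces weighted Heegner divisors and states the general theorem. Section \ref{sec:fixed} computes the fixed points of \'etale correspondences and of Hecke correspondences. Section \ref{sec:theta} treats the degrees and the action on differentials, and Section \ref{sec:division} completes the proof. A reader who wants only Theorem \ref{thm:main} can take $w=\infty$ and $\Phi=1_{R_0}$ throughout and omit Section \ref{subsec:padic}.

\section{Weighted Heegner divisors}\label{sec:heegner}

In this section we state the main theorem in a form that covers both the complex and the $p$-adic setting, and we construct the covering $Y$. From now on $S\neq\{\infty\}$.

\subsection{Uniformization at a place of $S$}
Fix $w\in S$, either $\infty$ or an odd prime $p$. Accordingly, let $A$ be $\Z$ or $\Z[1/p]$, let $\C_w$ be $\C$ or $\C_p$, and let $\sH\subset\PP_1(\C_w)$ be the upper half-plane or $\PP_1(\C_p)-\PP_1(\Q_p)$. Let $B$ now be the quaternion algebra with ramification set $S-\{w\}$, which is a division algebra, and let $R$ be an Eichler $A$-order of level $N^+$. Define $Q$, $V$, $R_0$ and $\Gamma$ as before. Through a splitting $B_{\Q_w}\simeq\mathrm M_2(\Q_w)$, the elements of $B$ of positive norm act on $\sH$. The quotient $X=\Gamma\backslash\sH$ is a smooth projective connected curve over $\C_w$ (see \cite{GvdP} for $w=p$), and $[\cL]$ is defined as before.

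For $v\in V-\{0\}$, let $\Delta(v)$ be the sum of those fixed points of $v$ on $\PP_1(\C_w)$ that lie in $\sH$. It is non-zero exactly when $\Q_w[v]$ is a field, and in that case $Q(v)>0$.

\subsection{Special Schwartz--Bruhat functions}
Put $\hat A=\prod_{\ell\neq w}\Z_\ell$ and $\A^{w,\infty}=\hat A\otimes\Q$. For an $A$-lattice $L$, write $1_L$ for the characteristic function of $\hat L=L\otimes_A\hat A$. Let $K_0(M)$ be the group of matrices in $\SL_2(\hat A)$ that are upper triangular modulo $M$.

The metaplectic cover of $\SL_2(\A^{w,\infty})$ acts on the Schwartz--Bruhat functions on a quadratic space by the Weil representation for the standard character $\psi$. Since $B=\Q\oplus V$ is an orthogonal sum, the representation for $B$ is the tensor product of those for $\Q$ and $V$. It factors through $\SL_2$ because $\dim B$ is even. Dual lattices are taken with respect to $\mathrm{Tr}(x\bar y)$.

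\begin{lemma}\label{lem:level}
Let $L\subset B_{\Q_\ell}$ be a $\Z_\ell$-lattice with $Q(L)\subset\Z_\ell$ and $MQ(L^\vee)\subset\Z_\ell$. Its characteristic function is fixed by all matrices in $\SL_2(\Z_\ell)$ that are upper triangular modulo $M$.
\end{lemma}

\begin{proof}
This group is generated by its diagonal, upper unipotent and lower unipotent elements. As $B$ has square discriminant, the first act by scaling the variable by a unit. The second multiply a function by $\psi(cQ)$ with $c\in\Z_\ell$. The third multiply its Fourier transform, here supported on $L^\vee$, by $\psi(cQ)$ with $c\in M\Z_\ell$.
\end{proof}

An Eichler order satisfies $NQ(R^\vee)\subset A$. For $r\in\{1,2\}$ the lattice $rA\oplus R_0$ contains $2rR$, since $2x=\mathrm{Tr}(x)+(x-\bar x)$. Its dual therefore lies in $(2r)^{-1}R^\vee$, and Lemma \ref{lem:level} shows that $1_{rA}\otimes1_{R_0}$ is fixed by $K_0(4r^2N)$. In particular, the inverse image of $K_0(4N)$ in the metaplectic group acts on the factor $1_{R_0}$ through a character.

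\begin{definition}
A $\Q$-valued Schwartz--Bruhat function $\Phi$ on $V_{\A^{w,\infty}}$ is \emph{special} if it is invariant under conjugation by $\Gamma$, and the inverse image of $K_0(4N)$ acts on it through the same character as on $1_{R_0}$.
\end{definition}

For a special $\Phi$ and an integer $D\geq1$, define
\[
\Delta_\Phi(D)=\sum_{v\in\Gamma\backslash V,\ Q(v)=D}\frac{\Phi(v)\,\Delta(v)}{\#\mathrm{Stab}_{\Gamma/\{\pm1\}}(v)}\in\Div(X)_\Q .
\]
The image in $X$ of a point $z\in\sH$ pulls back to $\sum_{\gamma\in\Gamma/\{\pm1\}}(\gamma z)$. Hence $\Delta_\Phi(D)$ is characterized by its pullback to $\sH$, which is
\begin{equation}\label{eq:upstairs}
\sum_{v\in V,\ Q(v)=D}\Phi(v)\Delta(v).
\end{equation}

\begin{theorem}\label{thm:general}
For every special $\Phi$, the series
\[
G_\Phi(q)=-\Phi(0)[\cL]+\sum_{D\geq1}[\Delta_\Phi(D)]q^D\in\Pic(X)_\Q[[q]]
\]
is modular of weight $3/2$ on $\Gamma_0(4N)$.
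\end{theorem}

\begin{remark}
Theorem \ref{thm:main} is the case $w=\infty$, $\Phi=1_{R_0}$. In \cite{BDGR} the complex curve is written as $R^\times\backslash(\C-\R)$; the divisors defined there also pull back to \eqref{eq:upstairs}, so they agree with \eqref{eq:heegner}. The case $w=p$ contains \cite[Theorem 2.7]{BDGR}. Indeed, the functions called special there are special in our sense. Moreover, when $\PP_1$ is identified with the conic of nilpotent lines in $V$, the points orthogonal to $v$ are its fixed points. The indices $D$ omitted there are those for which $\Q(\sqrt{-D})$ splits at a place of $S$, and for these $\Delta_\Phi(D)=0$.
\end{remark}

\subsection{Passage to a torsion-free group}
Fix a special $\Phi$ and $r\in\{1,2\}$. The value $r=2$ will serve only to check holomorphy at the cusps. Put
\[
M=4r^2N,\qquad \theta_r(q)=\sum_{t\in r\Z}q^{t^2},\qquad \phi=1_{rA}\otimes\Phi .
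\]
The function $\phi$ on $B_{\A^{w,\infty}}$ is fixed by $K_0(M)$, because $1_{rA}\otimes1_{R_0}$ is. Invariance under upper unipotent matrices shows that $Q(b)\in A$ for every $b\in B$ with $\phi(b)\neq0$.

Choose $n\geq2$, prime to $p$ if $w=p$, such that $\phi$ is supported on $n^{-1}\hat R$ and constant on cosets of $n\hat R$. Let $\Gamma'=\Gamma\cap(1+n^2R)$. Then $\phi$ is invariant under left and right multiplication by $\Gamma'$. No root of unity other than $1$ is congruent to $1$ modulo the square of a prime, so $\Gamma'$ is torsion-free. In particular $-1\notin\Gamma'$, and $\Gamma'$ acts freely on $\sH$.

Let $Y=\Gamma'\backslash\sH$, with genus $g$ and canonical class $K$. If $w=\infty$, the hyperbolic area of $Y$ is $4\pi(g-1)$. If $w=p$, then $\Gamma'$ acts freely on the Bruhat--Tits tree $\cT$, and $1-g$ is the Euler characteristic of the finite $(p+1)$-regular graph $\Gamma'\backslash\cT$ \cite{GvdP}. In both cases $g\geq2$. The covering $\pi\colon Y\to X$ satisfies $\pi^*[\cL]=K$, and $\pi^*$ is injective on $\Pic(X)_\Q$ because $\pi_*\pi^*=\deg\pi$.

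\section{Fixed points of correspondences}\label{sec:fixed}

This section computes the restriction of a correspondence to the diagonal in two ways: first from its degree, when it kills all regular differentials, and then by listing its fixed points.

\subsection{\'Etale correspondences}
An \emph{\'etale correspondence} on $Y$ is a finite sum
\[
Z=\sum_i n_i\,(\rho_i,\rho_i')_*[Y_i]\in\Div(Y\times Y)_\Q ,
\]
where $n_i\in\Q$ and $\rho_i,\rho_i'\colon Y_i\to Y$ are finite \'etale maps from a connected curve. Since $g\geq2$, the Riemann--Hurwitz formula gives $\deg\rho_i=\deg\rho_i'$. Put
\[
\deg Z=\sum_i n_i\deg\rho_i,\qquad T_Z=\sum_i n_i\,\rho_{i*}\rho_i'^{\,*}\in\mathrm{End}\,H^0(Y,\Omega^1).
\]
The following is a form of the Cayley--Brill formula for correspondences of valence zero.

\begin{proposition}\label{prop:key}
If $Z$ is an \'etale correspondence with $T_Z=0$, then
\[
\delta^*[Z]=\frac{\deg Z}{g-1}\,K\qquad\text{in }\Pic(Y)_\Q .
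\]
\end{proposition}

\begin{proof}
We may assume that the $n_i$ are integers. The correspondence acts on $\Pic(Y)$ by
\[
Z_*E=\pr_{2*}\bigl([Z]\cdot\pr_1^*E\bigr)=\sum_i n_i\,\rho'_{i*}\rho_i^*E .
\]
The resulting endomorphism of the Jacobian has cotangent map $T_Z=0$, so it vanishes, the characteristic being $0$. Hence the restriction $Z_*[x]$ of $[Z]$ to $\{x\}\times Y$ does not depend on $x\in Y$. By the seesaw principle \cite[\S5]{Mu},
\[
[Z]=\pr_1^*E_1+\pr_2^*E_2\qquad\text{with }E_1,E_2\in\Pic(Y).
\]
This gives $Z_*K=(2g-2)E_2$. On the other hand, $\rho_i^*K$ and $\rho_i'^{\,*}K$ both equal the canonical class of $Y_i$, so that $Z_*K=(\deg Z)K$. Thus $(2g-2)E_2=(\deg Z)K$. Exchanging the two factors gives the same equation for $E_1$. Finally, $\delta^*[Z]=E_1+E_2$.
\end{proof}

\subsection{Hecke correspondences}
For an integer $m\neq0$, let $B_m$ be the set of $b\in n^{-1}R$ with $Q(b)=m$. The quotient $\Gamma'\backslash B_m$ is finite. Indeed, the coset $\Gamma b$ is determined by the left ideal $Rnb$, which lies between $n^2mR$ and $R$.

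Let $m\geq1$ and $b\in B_m$. The map $z\mapsto(z,bz)$ from $(\Gamma'\cap b^{-1}\Gamma'b)\backslash\sH$ to $Y\times Y$ defines an \'etale correspondence $Z_b$. Its pullback to $\sH\times\sH$ is the sum of the graphs of all elements of $\Gamma'b\Gamma'$. Define
\[
Z(m)=\sum_{b\in\Gamma'\backslash B_m/\Gamma'}\phi(b)Z_b .
\]
Its degree $d_m$ and its action $T_m$ on regular differentials are
\begin{equation}\label{eq:dT}
d_m=\sum_{b\in\Gamma'\backslash B_m}\phi(b),\qquad T_m\omega=\sum_{b\in\Gamma'\backslash B_m}\phi(b)\,b^*\omega .
\end{equation}

\begin{proposition}\label{prop:diagonal}
In $\Pic(Y)_\Q[[q]]$ one has
\[
\theta_r(q)\cdot\pi^*G_\Phi(q)=-\Phi(0)K+\sum_{m\geq1}\delta^*[Z(m)]\,q^m .
\]
\end{proposition}

\begin{proof}
The constant terms agree, so let $m\geq1$. Suppose that $b=t+v\in B_m$, with $t\in\Q$ and $v\in V$, has $\phi(b)\neq0$ and fixes a point of $\sH$. Then $t\in rA$, and we claim that $t\in r\Z$. Only the case $w=p$ needs an argument. There $\Q_p[b]$ is a field and $Q(b)\in\Z_p$, so $b$ is integral over $\Z_p$. Hence $2t\in\Z_p$, and the claim follows because $p$ is odd.

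Each $t\in r\Z$ with $t^2=m$ gives its own double coset $t\Gamma'$, and $Z_t$ is the diagonal. By adjunction it contributes $-\Phi(0)K$ to $\delta^*[Z(m)]$. The other elements of $t\Gamma'$ have no fixed point in $\sH$.

The remaining double cosets consist of elements $b=t+v$ with $v\neq0$. Such an element has distinct eigenvalues, since $B$ is a division algebra. Its graph therefore meets the diagonal of $\sH\times\sH$ transversally, in the divisor $\Delta(v)$. So these double cosets contribute the divisor on $Y$ whose pullback to $\sH$ is
\[
\sum_{t\in r\Z,\ t^2<m}\ \ \sum_{v\in V,\ Q(v)=m-t^2}\Phi(v)\Delta(v).
\]
By \eqref{eq:upstairs}, this divisor is the sum of the $\pi^*\Delta_\Phi(m-t^2)$. The two contributions add up to the coefficient of $q^m$ in $\theta_r\cdot\pi^*G_\Phi$.
\end{proof}

\section{Quaternary theta series}\label{sec:theta}

We now show that the $d_m$ and the $T_m$ satisfy every linear relation that holds among the coefficients of modular forms of weight $2$.

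\begin{definition}
A \emph{relation} is a sequence $(c_m)_{m\geq0}$ of rational numbers, almost all zero, such that $\sum c_ma_m=0$ for every $\sum a_mq^m\in M_2(\Gamma_0(M))$.
\end{definition}

\begin{proposition}\label{prop:weight2}
Every relation $(c_m)$ satisfies
\[
\sum_{m\geq1}c_mT_m=0\qquad\text{and}\qquad\sum_{m\geq1}c_md_m=c_0\,\Phi(0)(g-1).
\]
\end{proposition}

Write $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$ and $y=\mathrm{Im}\,\tau>0$. The proof uses two standard facts.

The first is the transformation law of theta series, a consequence of Poisson summation (see \cite[\S1]{Shn} or \cite[Theorem 4.1]{B1}). Let $\varphi$ be a Schwartz--Bruhat function on the finite ad\`eles of $B$, fixed by the matrices in $\SL_2(\hat\Z)$ that are upper triangular modulo $M$. Let $B_\R=W_+\oplus W_-$ be an orthogonal decomposition into a positive and a negative definite subspace, with $\nu=\dim W_-\in\{0,2\}$. Let $P$ be a harmonic polynomial on $W_+$, homogeneous of degree $k$. Then
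\begin{equation}\label{eq:theta}
y^{\nu/2}\sum_{b\in B}\varphi(b)P(b_+)\,\ee\bigl(Q(b_+)\tau+Q(b_-)\bar\tau\bigr)
\end{equation}
transforms with weight $2-\nu+k$ under $\Gamma_0(M)$.

The second is that a series $\sum_{m\geq0}a_mq^m$ which transforms with weight $2$ under $\Gamma_0(M)$, and whose coefficients grow at most polynomially, is holomorphic at all cusps \cite[Proposition 1.2.4]{DS}.

\subsection{The archimedean case}
Let $w=\infty$. Identify $B_\R$ with the algebra of matrices
\[
x=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad \alpha,\beta\in\C,\qquad Q(x)=|\alpha|^2-|\beta|^2,
\]
and $\sH$ with the unit disc. This can be done so that any prescribed point of $\sH$ becomes the origin. The group $U=\mathrm{SU}(1,1)$ of elements $h$ of norm $1$ has the coordinates
\[
\alpha=\sqrt{1+s}\;\ee(\vartheta),\qquad\beta=\sqrt s\;\ee(\vartheta'),\qquad s\geq0,\quad\vartheta,\vartheta'\in\R/\Z ,
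\]
and $dh=ds\,d\vartheta\,d\vartheta'$ is a Haar measure. Its image under $h\mapsto z=h\cdot0=\beta/\bar\alpha$ is $1/4\pi$ times the hyperbolic area. Hence the compact space $\Gamma'\backslash U$ has volume $g-1$.

For $k\in\{0,2\}$, $x\in B_\R$ and $h\in U$, put
\[
\Psi_k(x)=4\pi y\,\bar\alpha^k\,\ee\bigl(|\alpha|^2\tau-|\beta|^2\bar\tau\bigr),\qquad
\Theta_k(\tau,h)=\sum_{b\in B}\phi(b)\Psi_k(\bar bh),
\]
where $\bar b$ is the quaternionic conjugate. The map $b\mapsto\bar bh$ is an isometry of $B_\R$, so $\Theta_k$ is of the form \eqref{eq:theta} and has weight $k$ in $\tau$. It is left $\Gamma'$-invariant in $h$. Fix $\omega\in H^0(Y,\Omega^1)$, and define functions on $\Gamma'\backslash U$ by $F_0=1$ and $F_2(h)=(h^*\omega/dz)(0)$. Then
\[
I_k(\tau)=\int_{\Gamma'\backslash U}\Theta_k(\tau,h)F_k(h)\,dh
\]
has weight $k$ under $\Gamma_0(M)$. The sum of the absolute values of the terms of $\Theta_k$ converges, and is $O(y^{-2})$ as $y\to0$, uniformly in $h$ and $\mathrm{Re}\,\tau$. Thus $I_k=O(y^{-2})$, and we may unfold:
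\[
I_k(\tau)=\Phi(0)\Psi_k(0)\int_{\Gamma'\backslash U}F_k(h)\,dh+\sum_{b\in\Gamma'\backslash B^\times}\phi(b)\int_U\Psi_k(\bar bh)F_k(h)\,dh .
\]

Consider a term with $|Q(b)|=m$, and let $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. According as $Q(b)$ is positive or negative, write $\bar b=\sqrt m\,b_1^{-1}$ or $\bar b=\sqrt m\,\iota\,b_1^{-1}$ with $b_1\in U$. In the first case $b=\sqrt m\,b_1$. Substitute $b_1h$ for $h$ in the integral. In the coordinates of $h$,
\begin{gather*}
F_k(b_1h)=\bar\alpha^{-k}f_b(z),\\
\Psi_k(\sqrt m\,h)=4\pi y\,m^{k/2}\,\bar\alpha^k\,e^{-4\pi mys}\,q^m,\qquad
\Psi_k(\sqrt m\,\iota h)=4\pi y\,m^{k/2}\,\beta^k\,e^{-4\pi mys}\,\bar q^{\,m},
\end{gather*}
where $f_b$ is the holomorphic function $1$ if $k=0$, and $b_1^*\omega/dz$ if $k=2$. For fixed $s$, integration over $\vartheta$ and $\vartheta'$ averages $f_b(z)$, respectively $z^kf_b(z)$, over a circle centred at $0$. This gives the value at $0$. Since $\int_0^\infty4\pi y\,e^{-4\pi mys}\,ds=1/m$, we obtain
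\[
\int_U\Psi_k(\bar bh)F_k(h)\,dh=
\begin{cases}
m^{k/2-1}f_b(0)\,q^m&\text{if }Q(b)=m,\\
m^{-1}\bar q^{\,m}&\text{if }Q(b)=-m\text{ and }k=0,\\
0&\text{if }Q(b)=-m\text{ and }k=2.
\end{cases}
\]
Defining $d_{-m}$ also by \eqref{eq:dT}, it follows that
\[
I_2=\sum_{m\geq1}\frac{T_m\omega}{dz}(0)\,q^m,\qquad
I_0=4\pi y\,\Phi(0)(g-1)+\sum_{m\geq1}\frac{d_m\,q^m+d_{-m}\,\bar q^{\,m}}{m}.
\]
Taking the $m$-th Fourier coefficient at $y=1/m$ in the bound $I_k=O(y^{-2})$ shows that these coefficients grow at most polynomially. As $I_0$ has weight $0$, its derivative
\[
\frac1{2\pi i}\frac{\partial I_0}{\partial\tau}=-\Phi(0)(g-1)+\sum_{m\geq1}d_mq^m
\]
has weight $2$. Both this series and $I_2$ therefore lie in $M_2(\Gamma_0(M))$. Applying a relation to the former gives the assertion on degrees. Applying it to $I_2$ shows that $\sum c_mT_m\omega$ vanishes at the origin, which was an arbitrary point of $\sH$. This proves Proposition \ref{prop:weight2} for $w=\infty$.\qed

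\subsection{The $p$-adic case}\label{subsec:padic}
Let $w=p$. The integral is now replaced by a finite sum over $\Gamma'\backslash\cT$. A rigid analytic differential $\omega$ on $\sH$ has a residue $\res_e(\omega)\in\C_p$ along each oriented edge $e$ of $\cT$, with the following standard properties \cite{dS,DT}. Reversing $e$ changes the sign. The residues along the edges leaving a vertex add up to $0$. One has $\res_e(b^*\omega)=\res_{be}(\omega)$ for $b\in\GL_2(\Q_p)$. Finally, an element of $H^0(Y,\Omega^1)$ whose residues all vanish is zero.

Fix $\omega\in H^0(Y,\Omega^1)$ and an oriented edge $e_0=(x_0,x_1)$, represented by lattices $\Lambda_0\supset\Lambda_1$ in $\Q_p^2$ with quotient of order $p$. Each vertex $x$ has a unique representative $\Lambda_x$ with the same volume as $\Lambda_0$ or as $\Lambda_1$. Say that $x$ has \emph{type} $0$ or $1$ accordingly, and orient all edges from type $0$ to type $1$. For a vertex $x$ of type $i$ and an edge $e=(x,x')$, put
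\[
L_x=\{b\in\mathrm M_2(\Q_p)\mid b\Lambda_i\subset\Lambda_x\},\qquad L_e=L_x\cap L_{x'} .
\]
For each vertex or edge $\sigma$ and each $\gamma\in\SL_2(\Q_p)$ one has $L_{\gamma\sigma}=\gamma L_\sigma$. Hence $L_\sigma$ is isometric to a maximal order or to an Eichler order of level $p$. Since $B$ is definite and $p\mid M$, Lemma \ref{lem:level} and \eqref{eq:theta} show that
\[
\Theta_\sigma=\sum_{b\in B\cap L_\sigma}\phi(b)\,q^{Q(b)}\in\Q[[q]]
\]
belongs to $M_2(\Gamma_0(M))$. It depends only on the $\Gamma'$-orbit of $\sigma$.

\begin{lemma}\label{lem:tree}
Let $b\in B^\times$ and $\kappa=\ord_pQ(b)$. The subgraph $\cT_b=\{\sigma\mid b\in L_\sigma\}$ is empty if $\kappa<0$. Otherwise it is a non-empty finite tree, and the sum of $\res_e(\omega)$ over its edges is $\res_{e_0}(b^*\omega)$.
\end{lemma}

\begin{proof}
Let $x$ have type $i$, and let $p^a,p^{a'}$ be the elementary divisors of $b\Lambda_i$ relative to $\Lambda_x$. Then $a+a'=\kappa$, and $|a-a'|$ is the distance from $x$ to $bx_i$. So this distance has the parity of $\kappa$, and $b\in L_x$ if and only if it is at most $\kappa$. The distance from $x$ to $bx_{1-i}$ differs from it by $1$. By parity, $b\in L_x$ if and only if $x$ lies within distance $\kappa$ of at least one endpoint of $be_0$. Thus $\cT_b$ is empty for $\kappa<0$. For $\kappa\geq0$ it consists of $be_0$ with a full $p$-ary tree of depth $\kappa$ attached at each endpoint.

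The vertex $bx_0$ has type $\kappa\bmod2$. With our orientation, the central edge therefore has residue $\varepsilon=(-1)^\kappa\res_{e_0}(b^*\omega)$. The edges at a given vertex all point in or all point out, so their residues add up to $0$. By induction, the edges at depth $j$ in either attached tree have total residue $(-1)^j\varepsilon$. The whole sum is $\bigl(1+2\sum_{j=1}^\kappa(-1)^j\bigr)\varepsilon=(-1)^\kappa\varepsilon$.
\end{proof}

Let $x$ and $e$ run over the vertices and edges of $\Gamma'\backslash\cT$. Grouping the edges by their endpoint of type $0$ gives $\sum_e\res_e(\omega)=0$. The group $\Gamma'$ acts freely on $\cT$ and on $B^\times$, so a sum over $\sigma\in\Gamma'\backslash\cT$ and $b\in B^\times\cap L_\sigma$ can be rewritten as a sum over $b\in\Gamma'\backslash B^\times$ and $\sigma\in\cT_b$. A finite tree has Euler characteristic $1$, so Lemma \ref{lem:tree} and \eqref{eq:dT} give
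\begin{align*}
\sum_x\Theta_x-\sum_e\Theta_e&=-\Phi(0)(g-1)+\sum_{m\geq1}d_mq^m,\\
\sum_e\res_e(\omega)\,\Theta_e&=\sum_{m\geq1}\res_{e_0}(T_m\omega)\,q^m .
\end{align*}
A relation annihilates every $\Theta_\sigma$, and hence both right-hand sides. Since $e_0$ and $\omega$ were arbitrary, this proves Proposition \ref{prop:weight2} for $w=p$.\qed

\section{Division by the Jacobi theta series}\label{sec:division}

It remains to combine the two previous sections and to remove the factor $\theta_r$. Theorem \ref{thm:formula} is the case $w=\infty$, $r=1$, $\Phi=1_{R_0}$ of Proposition \ref{prop:diagonal} and of the next result.

\begin{proposition}\label{prop:product}
For $r\in\{1,2\}$, the series $\theta_r\cdot G_\Phi$ is modular of weight $2$ on $\Gamma_0(4r^2N)$.
\end{proposition}

\begin{proof}
Let $(c_m)$ be a relation and put $Z=\sum_{m\geq1}c_mZ(m)$. By Proposition \ref{prop:weight2}, $T_Z=0$ and $\deg Z=c_0\Phi(0)(g-1)$. Proposition \ref{prop:key} then gives
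\[
-c_0\Phi(0)K+\sum_{m\geq1}c_m\,\delta^*[Z(m)]=0 .
\]
By Proposition \ref{prop:diagonal} and the injectivity of $\pi^*$, the coefficients of $\theta_r\cdot G_\Phi$ satisfy every relation. So do their images under any homomorphism $\Pic(X)_\Q\to\C$.

A complex series $\sum a_mq^m$ that satisfies every relation lies in $M_2(\Gamma_0(M))$. Indeed, this space has a basis $f_1,\dots,f_d$ with rational coefficients \cite[\S12.3]{DI}. Take it in reduced echelon form, with leading terms $q^{m_1},\dots,q^{m_d}$. For each $m$ the equation $a_m=\sum_i a_{m_i}\,a_m(f_i)$ is a relation, and together these say that $\sum a_mq^m=\sum_i a_{m_i}f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $f\in\C[[q]]$ be the image of $G_\Phi$ under a homomorphism $\Pic(X)_\Q\to\C$. By Proposition \ref{prop:product}, $\theta f\in M_2(\Gamma_0(4N))$. Jacobi's product formula shows that $\theta$ has no zero in $|q|<1$, so $f$ converges to a holomorphic function of $\tau$. Since $\theta^4\in M_2(\Gamma_0(4))$, the function $f/\theta^3=\theta f/\theta^4$ is invariant under $\Gamma_0(4N)$. This is the transformation law of weight $3/2$ on $\Gamma_0(4N)$.

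Finally, consider a cusp $a/c$ in lowest terms. If $c\not\equiv2\pmod4$, it is $\Gamma_0(4)$-equivalent to $0$ or $\infty$, where $\theta_1=\theta$ does not vanish. If $c\equiv2\pmod4$, then $4a/c$ has odd denominator, so $\theta_2(\tau)=\theta(4\tau)$ does not vanish at $a/c$. Both $\theta_1f$ and $\theta_2f$ are holomorphic at $a/c$ by Proposition \ref{prop:product}. Hence so is $f$.
\end{proof}

\end{document}
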